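\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\title{Locally finite QCD corrections to processes with\\
multiple electroweak bosons at any loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The virtual QCD corrections to the production of several electroweak bosons
from a quark line, with or without an additional gluon, are reduced at every
loop order to four-dimensional integrals and the amplitude for a single boson.
The integrands are given by an explicit formula and satisfy soft, collinear
and ultraviolet power counting graph by graph. Complete constructions of this
type have so far been limited to two loops. The method combines a gauge
without unphysical light-cone poles, subtractions on two- and three-parton
cuts, and a finite average over reflections of loop momenta. It is worked out
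for $WW\gamma$ and $W\gamma j$ production.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Final states with three electroweak bosons, or with two bosons and a jet, test
the gauge boson self-couplings at the LHC, and their QCD corrections are
large. The NLO calculations summarized in Ref.~\cite{source} give $K$-factors
of about 1.7 for $WW\gamma$ production~\cite{wwa} and 1.4 for $W\gamma j$
production~\cite{waj}. For $WW\gamma$, the NNLO terms add another
16\%~\cite{nnlo}. The two-loop amplitude had to be approximated in that
calculation, since the integrals depend on too many scales for present
analytic methods. One would like to integrate such amplitudes numerically, in
four dimensions. At one loop this is made possible by the decomposition
\begin{equation}
M_V=\widetilde M_V+F_q^{(1)}\,M_B ,
\label{eq:oneloop}
\end{equation}
used in Ref.~\cite{source}. Here $M_B$ is the Born amplitude, the one-loop
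quark form factor $F_q^{(1)}$ carries all poles, and $\widetilde M_V$ is
finite.

This paper extends Eq.~(\ref{eq:oneloop}) to any number of loops, with a
finite part whose divergences cancel before integration.
Section~\ref{sec:overview} reviews earlier work and states the result. The
construction and its proof are given for $WW\gamma$ production in
Section~\ref{sec:wwa} and are extended to $W\gamma j$ production in
Section~\ref{sec:waj}.

\section{Overview of Methods and Processes}
\label{sec:overview}

Local subtractions with universal infrared counterterms have been constructed
in the following cases.
\begin{itemize}
\item {\bf One loop}, for general QCD amplitudes~\cite{NS03}.
\item {\bf Two loops with a colorless final state}, in $e^+e^-$
annihilation~\cite{AHSYZ}, $q\bar q$ annihilation~\cite{AS} and gluon
fusion~\cite{AKSV}, and with real photons~\cite{AKSSV}. For the integration of
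such expressions see Refs.~\cite{KV,CEH}.
\item {\bf Two loops with other external states}, for the loop-induced
production of Higgs bosons and a jet~\cite{Venkata} and for massless
QED~\cite{QED}.
\item {\bf Three loops}, in part, for $q\bar q$ annihilation~\cite{Haindl}.
Local factorization is incomplete at this order, see also
Ref.~\cite{Venkata}.
\end{itemize}
The multi-loop constructions use Feynman gauge, where collinear gluons must be
detached from the hard process by Ward identities. Making these identities
local requires special counterterms for shifts of loop momenta and for ``loop
polarizations'', i.e.\ gluon polarizations supplied by a hard loop momentum.

Two kinds of results hold at all orders. The forest formula of Ma~\cite{Ma}
subtracts every infrared region of a wide-angle graph, but its counterterms
factorize only after summation and integration. In physical gauges,
factorization of integrated Green functions follows from a decomposition into
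irreducible kernels~\cite{EGMPR,Sen}. We use this last idea and make it local.
Nagy and Soper have suggested interpolating gauges for organizing infrared
subtractions~\cite{NS23}, and symmetrizations of loop momenta appear at two
loops in Refs.~\cite{AHSYZ,AS}.

We consider massless QCD amplitudes with $m=2$ partons ($q\bar q$) or $m=3$
partons ($q\bar qg$), in any crossing. Leptonic decays and boson
self-couplings are absorbed into color-singlet currents. Each current is
either off shell or a real photon. The kinematics is generic: the lightlike
external momenta $p_a$ are linearly independent, no proper subset of the
off-shell momenta adds up to a vector in their span, and we stay away from
Landau singularities in the external invariants. This covers
\begin{itemize}
\item {\bf any number of massive bosons}, e.g.\ $VV$ and $VVV$ production;
\item {\bf massive bosons and one photon or one jet}, e.g.\ $WW\gamma$,
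$ZZ\gamma$ and $WWj$;
\item $\bf V\gamma j$ and $\bf V\gamma\gamma$ production.
\end{itemize}
We omit closed quark loops whose only electroweak vertex is a single real
photon. They form a gauge invariant class proportional to $\sum_fQ_f$. Through
two loops the omission is unnecessary, as shown at the end of
Section~\ref{sec:waj}. Axial currents are defined with the 't~Hooft--Veltman
$\gamma_5$ and the usual finite renormalization~\cite{Larin}.

Four standard results are used.
\begin{itemize}
\item[(A)] {\bf Infrared regions}~\cite{Sterman}. On a pinch surface each line
is soft, collinear to one $p_a$, or hard. Lines which a contour deformation
keeps off shell count as hard. Contracting the hard lines gives the reduced
graph. In generic kinematics it has one \emph{hard vertex}, which contains all
off-shell currents and is the only place where different jets meet. Each jet
connects its external leg to this vertex. With $\tilde p=(p^0,-\vec p\,)$, the
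degree $\omega$ of the surface is defined by
\begin{equation}
k_{\rm soft}\sim\lambda^2,\qquad
k_{\rm coll}=xp_a+k_\perp+y\tilde p_a,\quad
k_\perp\sim\lambda,\quad y\sim\lambda^2 ,
\label{eq:scaling}
\end{equation}
under which measure times integrand scales as $\lambda^\omega$, up to
logarithms. The same counting gives the behavior of a self-energy near the
light cone.
\item[(B)] {\bf Gauge independence}~\cite{BZ,NS23,Nielsen}. Interpolating
gauges are renormalizable. By the BRST identities, on-shell amplitudes and the
position $k^2=0$ of the quark and transverse gluon poles do not depend on the
gauge parameters.
\item[(C)] {\bf Ultraviolet subtraction}~\cite{Zimmermann}. The forest
formula, with an auxiliary mass in the counterterms, makes all ultraviolet
degrees of divergence negative. It differs from $\overline{\rm MS}$
renormalization by finite local vertices.
\item[(D)] {\bf Universality of poles}~\cite{Sen,STY}. In $d=4-2\epsilon$
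dimensions, the infrared poles of a renormalized amplitude with $m\le3$
partons are removed by a scalar factor $Z$. It depends neither on the spins
nor on the color-singlet source.
\end{itemize}
We call an integrand \emph{locally finite} if its ultraviolet degrees are
negative and if, near every pinch surface, its terms combine into groups with
$\omega>0$. This is the power counting criterion of Refs.~\cite{AHSYZ,AS}. As
in those papers, threshold singularities which are not pinched are left to
contour deformation, and a locally finite integral is evaluated at $d=4$.

\medskip\noindent
{\bf Result.} \emph{For all processes above and every skeleton graph $G$, with
any number of loops, the integrand $\bar I_G$ constructed below is locally
finite. The four-dimensional integrals $R=\sum_G\int\bar I_G$ give the finite
part of the amplitude, in full color, through Eq.~(\ref{eq:main2}) for $m=2$
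and Eq.~(\ref{eq:main3}) for $m=3$.}
\medskip

The lines of a skeleton graph are full renormalized propagators. They are
process independent, and we shall see that they are themselves given by
locally finite integrals.

\section{$WW\gamma$ Production}
\label{sec:wwa}

The process $q\bar q\to W^+W^-\gamma$ has three lightlike legs. The argument
of this section applies whenever there are at most three, and we write it for
general $m$.

\paragraph{Gauge and frame.}
Let $|k|^2=k\cdot\tilde k=k_0^2+\vec k^{\,2}$ and take the gauge fixing term
$+\frac12(\tilde\partial\cdot A)^2$. The kinetic operator
$T^{\mu\nu}=-k^2g^{\mu\nu}+k^\mu k^\nu+\tilde k^\mu\tilde k^\nu$ satisfies
$Tk=|k|^2\tilde k$ and $T\tilde k=|k|^2k$. The gluon propagator is therefore
\begin{equation}
D^{\mu\nu}(k)=\frac{i}{k^2+i0}\left[-g^{\mu\nu}
+\frac{k^\mu\tilde k^\nu+\tilde k^\mu k^\nu}{|k|^2}\right],
\label{eq:prop}
\end{equation}
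and the ghost propagator is proportional to $1/|k|^2$. This is the
interpolating gauge of Refs.~\cite{BZ,NS23} with $\xi=1$ and imaginary
velocity, $v=-i$. It is reached from Feynman gauge along $v=e^{-i\phi}$,
$0\le\phi\le\pi/2$. On this arc the imaginary part of the denominator
$k_0^2/v^2-\vec k^{\,2}$ never opposes the Feynman $i0$, so the algebraic
identities behind (B) apply throughout. At the end point the unphysical
denominators have no real zero except $k=0$.

The Lorentz group acts on null directions as the M\"obius group, which is
triply transitive. We can thus fix the gauge in a frame where the $\vec p_a$
lie along different coordinate axes. Let $S_a$ reverse the components
transverse to $\vec p_a$. The $S_a$ commute. Together with $k\to-k$ they
generate a finite abelian group $\mathcal G$ of sign changes, with at most
eight elements in $d=4$.

On a line collinear to $p$, call an index \emph{good} if it is a transverse
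vector index, or a spinor index projected with
$P=\slashed p\tilde{\slashed p}/(2|p|^2)$ or its conjugate
$\bar P=\tilde{\slashed p}\slashed p/(2|p|^2)$. All other indices, including
the ends of ghost lines, are \emph{bad}. External wave functions are good. Put
$w=1$ for a good index and $w=\lambda$ for a bad one. For quarks,
$\slashed k=x\slashed p+\slashed k_\perp+y\tilde{\slashed p}$ displays the
entries with zero, one and two bad indices. For gluons, Eq.~(\ref{eq:prop})
gives $D^{00}=i/|k|^2$, $D^{0i}=0$ and
$D^{ij}=i(\delta^{ij}-2k^ik^j/|k|^2)/k^2$. Hence all free collinear
propagators obey
\begin{equation}
D_{\alpha\beta}=O\!\left(w_\alpha w_\beta/\lambda^2\right).
\label{eq:bound}
\end{equation}
We show below that the full propagators do too, up to logarithms. Their soft
scaling is fixed by dimensional analysis.

\paragraph{Graphs and loop momenta.}
The amplitude is $M=zA$, where $z$ collects the residues of the external
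partons and $A$ is the sum of amputated skeleton graphs. Graphs with vanishing
color factor are dropped. Let $n(X)$ be the number of legs of a set $X$ of
vertices, including external partons and currents. Since there are no
self-energies, tadpoles or gluon--current transitions, $n(X)\ge3$. Counting
lines gives
\begin{equation}
n(X\cap Y)+n(X\cup Y)\le n(X)+n(Y),\qquad
n(X\setminus Y)+n(Y\setminus X)\le n(X)+n(Y).
\label{eq:cuts}
\end{equation}
The same inequalities hold if only QCD legs are counted.

A \emph{vertex part} is a set which contains a loop and has three legs, none
of them an off-shell current. Two vertex parts $X,Y$ are nested or disjoint.
Otherwise all four sets on the left of Eq.~(\ref{eq:cuts}) would be non-empty
and would have exactly three legs. But $n(X)$ has the parity of
$n(X\cap Y)+n(X\setminus Y)$, and would then be even.

Let $k=(k_e)$ denote the momenta of all lines. For a connected subgraph $X$,
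let $\Pi_X$ be the orthogonal projection, in the space of lines, onto the
flows which circulate inside $X$. On the lines of $X$,
\begin{equation}
k=\Pi_Xk+q_X ,
\label{eq:flow}
\end{equation}
where $q_X$ depends only on the momenta of the legs of $X$, and does so
linearly. This is Zimmermann's standard flow~\cite{Zimmermann}. For
$Y\subset X$ one has $\Pi_Y\Pi_X=\Pi_Y$ and $\Pi_Yq_X=0$.

\paragraph{Subtractions.}
A \emph{core} of $G$ is a connected proper subset $H$ of its vertices such
that
\begin{itemize}
\item[(i)] $H$ contains all currents;
\item[(ii)] $H$ has $m$ QCD legs, two on the open quark line and, for $m=3$,
one gluon;
\item[(iii)] no set containing $H$ has fewer than $m$ QCD legs.
\end{itemize}
A core is itself a graph for the process. Its legs are put on shell by giving
its lines the momenta $k^H=\Pi_Hk+q_H(p)$, where $q_H$ is evaluated at the
external momenta. If the legs of $H$ already carry the $p_a$, then $k^H=k$ on
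$H$. For $H'\subset H$ one has $(k^H)^{H'}=k^{H'}$. These two properties are
all we need from the routing, and they hold even if different cores overlap.

The subtracted integrand is a sum over strictly increasing chains of cores,
\begin{equation}
I_G(k)=\sum_{r\ge0}\ \sum_{H_1\subset\dots\subset H_r}(-1)^r\,
A_{H_1}\cdot C_{H_2/H_1}\cdots C_{G/H_r}.
\label{eq:chains}
\end{equation}
With $H_{r+1}=G$, the $j$-th factor is evaluated at the momenta $k^{H_j}$, and
the term $r=0$ is $A_G$. Here $A_H$ is the amputated integrand of $H$, and
$C_{H'/H}$ is that of $H'$ with $H$ shrunk to a point. The \emph{point vertex}
projects its $m$ legs onto the good indices of the corresponding partons, which
are contracted with the preceding factor. It also carries the factor
\begin{equation}
\rho=\frac{\kappa^2}{\kappa^2+\sum_a|k_a-p_a|^2},
\end{equation}
where the $k_a$ are the momenta of its legs and $\kappa$ is an arbitrary hard
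scale.

Each factor in Eq.~(\ref{eq:chains}) includes its ultraviolet counterterms.
To define them, multiply every line by
$[\,|k|^2/(|k|^2+(1-\tau)^2\kappa^2)]^N$. For each divergent subgraph subtract
the Taylor polynomial in $\tau$ and the leg momenta, up to its degree of
divergence. Then sum over forests and set $\tau=1$. The extra factor disappears
from all lines outside the counterterms. Inside a counterterm it suppresses
soft lines, if $N$ is large enough for the loop order considered. The
light-cone poles of these vacuum graphs are avoided by
$k^0\to e^{i\pi/4}k^0$. All lines of a counterterm therefore count as hard.
The finite vertices of (C) are rotationally invariant, and we include them in
the Feynman rules.

Subgraphs through a point vertex need no counterterm. They have at least $m$
legs, two of them quarks, so they diverge at most logarithmically before
$\rho$ is included. Thus $I_G$ is ultraviolet finite, chain by chain.

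Finally, for each vertex part $\gamma$ let
$\ell_\gamma=(\Pi_\gamma-\sum_{\gamma'}\Pi_{\gamma'})k$, where the sum runs
over the maximal vertex parts properly contained in $\gamma$. Because vertex
parts are nested or disjoint, the $\ell_\gamma$ are independent sets of loop
momenta. We average over their signs, keeping the remaining loop momenta fixed:
\begin{equation}
\bar I_G=\Bigl(\prod_\gamma\frac1{|\mathcal G|}
\sum_{g_\gamma\in\mathcal G}\Bigr)\,
I_G\big|_{\ell_\gamma\to g_\gamma\ell_\gamma},
\qquad R=\sum_G\int\bar I_G .
\label{eq:average}
\end{equation}
The average does not change the integral. It is invariant under
$\Pi_\gamma k\to g\,\Pi_\gamma k$ for any one $\gamma$ and any
$g\in\mathcal G$.

\paragraph{Sum over graphs.}
Any graph $H$ for the process can be inserted into any outer graph of the form
$G/H'$, and the result is again a skeleton graph. Indeed, a self-energy $X$
would have to meet $H$. Since $X\cup H$ has at least $m$ QCD legs,
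Eq.~(\ref{eq:cuts}) would give $n(X\cap H)\le2$, which is impossible. The same
inequality shows that a core of a core satisfies (iii) in $G$. The sums over
the factors in Eq.~(\ref{eq:chains}) are therefore independent.

The integrations are independent as well. A flow circulating in $H_j$ shifts
the momenta of the $j$-th factor by that flow and leaves the outer factors
unchanged, so the change of variables is triangular with unit Jacobian. Let
$C=1+O(\alpha_s)$ be the integrated sum of all outer graphs, a matrix in the
good indices. Then $R=A\cdot\sum_r(1-C)^r$, or
\begin{equation}
M=z\,R\cdot C .
\label{eq:fact}
\end{equation}
In the given frame, $z$ and $C$ depend only on the partons. It remains to
prove that $\bar I_G$ has $\omega>0$ on all pinch surfaces.

\paragraph{Three-point vertices.}
A \emph{term} of $\bar I_G$ is a choice of signs, chain and forest. On a pinch
surface of a term, each factor has a reduced graph as in (A), with the point
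vertex in the role of an off-shell current. Let $\gamma$ be a three-leg vertex
of this reduced graph, other than the hard vertex. If it contains a loop, it is
a vertex part lying within one factor, and each counterterm is inside $\gamma$
or disjoint from it. The substitution $\Pi_\gamma k\to g\,\Pi_\gamma k$ leads
to another term of $\bar I_G$ and changes no line outside $\gamma$. There are
two cases in which we use it.

\emph{All three legs are collinear to $p_a$.} On the pinch surface $q_\gamma$
is invariant under $S_a$. Taking $g=S_a$ thus reflects every momentum in
$\gamma$, and its lines stay hard. By covariance, the integrand acquires one
sign for each transverse vector index and each transverse Dirac matrix. For
three good boson indices the sign is $(-1)^3$. A quark vertex is an odd string
of Dirac matrices, and between $\bar P$ and $P$ only $\tilde{\slashed p}_a$
times an even number of transverse matrices survives. With a good boson index
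the sign is again $-1$. Hence the all-good component of the sum of the two
terms vanishes on the surface. It is a smooth function of the leg momenta, so
it is $O(\lambda)$. Every other component receives a factor $\lambda$ from
Eq.~(\ref{eq:bound}). In either case the vertex supplies a factor $\lambda$.
This removes the loop polarizations at all orders.

\emph{All three legs are soft gluons or ghosts.} Under $k\to-k$, quark
propagators and three-boson vertices are odd, and the other Feynman rules are
even. The parity of an integrand is thus that of its mass dimension, which is
odd here. The sum of the terms related by $g=-1$ vanishes at zero leg momenta,
and the vertex supplies a factor $\lambda^2$.

For elementary vertices the same arguments apply without averaging. Different
reduced vertices are disjoint, so the substitutions can be made independently
and the factors multiply. From now on terms related in this way are grouped
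together.

\paragraph{Power counting.}
Let the reduced graph of one factor have $N_c$ collinear lines, $N_b$ soft
gluons or ghosts and $N_f$ soft quarks. Apart from the hard vertex, let it
have $V_J$ vertices in jets and $V_S$ vertices with only soft lines. There are
$N_b+N_f-V_S$ soft loops, each with measure $\lambda^8$, and $N_c-V_J$
collinear loops, each with measure $\lambda^4$. Including the propagators
gives the power
\[
2N_c+4N_b+6N_f-4V_J-8V_S .
\]
We share each line equally between its two ends and add the factors just
found. Let $n_c,n_b,n_f$ count the ends at a vertex, where the $N_0$ lightlike
external legs of the factor are included in $n_c$. Then
$\omega\ge\omega_0=\sum_v\delta_v$, summed over the vertices of all factors,
with
\begin{equation}
\delta_v=\begin{cases}
n_c+2n_b+3n_f-4+\nu_v & \text{in a jet},\\
2n_b+3n_f-8+2\nu_v & \text{at a soft vertex},\\
n_c+2n_b+3n_f-N_0 & \text{at the hard vertex}.
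\end{cases}
\label{eq:delta}
\end{equation}
Here $\nu_v=1$ in the two cases of the previous paragraph and $\nu_v=0$
otherwise.

Every vertex has at least three legs. A jet vertex has $n_c\ge2$, so
$\delta_v\ge0$, and the inequality is strict if a soft quark is attached. At a
soft vertex $n_f$ is even, and again $\delta_v\ge0$. At the hard vertex
$n_c\ge N_0$. It follows that $\omega_0\ge0$.

If $\omega_0=0$, the hard vertex has one line from each jet and no soft line,
and no soft quark touches a jet. The open quark line must then enter and leave
the hard vertex through the two quark jets. The line from a gluon jet, or from
a non-trivial photon jet, is a gluon or a ghost. A ghost costs another factor
$\lambda$ by Eq.~(\ref{eq:bound}). A gluon from a photon jet means that the
photon couples to a closed quark loop inside that jet, which is the omitted
class. In all remaining cases the hard vertex satisfies (i) and (ii). It also
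satisfies (iii), because the jets provide $m$ disjoint paths to the external
legs. We conclude that $\omega>0$ unless the hard vertex of each factor,
regarded as a set of vertices of $G$, is a core or all of $G$.

\paragraph{Full propagators.}
Eq.~(\ref{eq:bound}) holds for the full propagators if the self-energies obey
$\Sigma_{\alpha\beta}=O(\lambda^2/(w_\alpha w_\beta))$, up to logarithms. We
prove this by induction on the order, writing $\Sigma$ as a sum of skeleton
graphs with propagators of lower order.

In any region other than the entirely hard one, there is one jet and no hard
vertex, and all reduced vertices have at least three legs. The factors $\nu_v$
are present, since the loops inside these vertices are integrated over. There
are now $N_c-V_J+1$ collinear loops and two external ends, so
$\omega\ge\sum_v\delta_v+4-2\ge2$ for good external indices. Each bad external
index removes at most one $\nu_v$. This is the required bound.

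The entirely hard region gives a Taylor series in $k_\perp$ and $y$. By
invariance under $S_a$, the good--bad entries are odd in $k_\perp$ and the
good--good entries are even. The latter vanish at $k_\perp=y=0$, because the
pole stays at $k^2=0$ by (B). This completes the induction.

For example, in the one-loop quark self-energy the term added to Feynman gauge
by Eq.~(\ref{eq:prop}) has the numerator
\[
\slashed k(\slashed p-\slashed k)\tilde{\slashed k}
+\tilde{\slashed k}(\slashed p-\slashed k)\slashed k
=\slashed p(\slashed p-\slashed k)\tilde{\slashed k}
+\tilde{\slashed k}(\slashed p-\slashed k)\slashed p
-2(p-k)^2\,\tilde{\slashed k}.
\]
The last term leaves an odd integrand, and the others vanish between on-shell
spinors.

Away from the light cone a self-energy has only soft pinch surfaces, with
$\delta_v>0$ at the hard vertex. It is therefore locally finite once it is
ultraviolet subtracted and the vertex parts without an external leg are
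averaged. The propagators can thus be generated recursively in $d=4$.

\paragraph{Cancellation of the remaining singularities.}
Take a term on a pinch surface for which $\omega>0$ has not yet been shown.
Consider its innermost factor which is not entirely hard, and let $H$ be the
core formed by the hard vertex of this factor. If that vertex consists of the
point vertex alone, $H$ is already in the chain, and we remove it. Otherwise we
insert $H$ into the chain. This is compatible with the forest, because each
counterterm lies within a single reduced vertex.

On the pinch surface the legs of $H$ carry exactly the momenta $p_a$. By the
two properties of $k^H$, every line then has the same momentum in the old and
the new term. After an insertion, the factors inside $H$ are entirely hard and
the next one has the bare point vertex as its hard vertex. After a removal, the
merged factor has the hard vertex $H$. The two operations are thus inverse to
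each other. They pair terms of opposite sign with identical soft and collinear
lines. They also commute with the reflections used above, which act outside
$H$.

Near the surface the two terms differ only in the factor for $H$. In the term
without $H$ in the chain, this factor is a smooth function of the leg momenta,
which differ from the $p_a$ by soft momenta of order $\lambda^2$. In the other
term it is evaluated at the $p_a$, projected onto good indices and multiplied
by $\rho=1+O(\lambda^4)$. The difference is $O(\lambda^2)$ for good indices. A
bad index costs a factor $\lambda$ which was not counted in
Eq.~(\ref{eq:delta}). The pair therefore has $\omega\ge1$, and $\bar I_G$ is
locally finite. No Ward identity has been applied to the integrand.

\paragraph{The amplitude.}
We now eliminate $zC$ from Eq.~(\ref{eq:fact}). First, $\hat C=zC/Z$ is
finite. To see this, replace the currents by a renormalized operator
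$\bar\psi\Gamma\psi$ ($m=2$) or $\bar\psi\Gamma G^{0i}\psi$ ($m=3$), with an
arbitrary odd Dirac matrix $\Gamma$. The proof above applies unchanged. The
Born amplitudes of these operators give every tensor that can stand at the
point vertex, so the matrix of their finite integrals $R$ can be inverted order
by order. Since $R\cdot\hat C$ is finite by (D), so is $\hat C$.

Second, evanescent components of $R$ do not contribute. For four-dimensional
currents, $R$ is invariant under rotations of the $d-4$ extra dimensions. It
consists of a four-dimensional tensor and, for $m=3$, a sum over the extra
directions $e$ of terms $\slashed e\,\Gamma'$ with gluon polarization $e$ and
four-dimensional $\Gamma'$. For four-dimensional external states each $e$
gives the same finite contribution to $R\cdot\hat C$, so their sum is
$O(d-4)$.

Hence $M/Z=R\cdot\hat C$ holds at $\epsilon=0$ with the four-dimensional
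integrals $R$. For sources with the same parton momenta, treated in the same
frame,
\begin{equation}
R=\sum_jc_jR_j\qquad\Longrightarrow\qquad
\lim_{\epsilon\to0}\frac MZ=\sum_jc_j\lim_{\epsilon\to0}\frac{M_j}Z .
\label{eq:linear}
\end{equation}

For $m=2$ there is one helicity state for each chirality of the quark line.
As the reference source we take a non-singlet chiral current with momentum
$p_1+p_2$. Its amplitude is its Born term times the quark form factor
$F_q(Q^2)$, which is known through four loops~\cite{ff}. Its integral $R$ is its
Born term times a series $R_0=1+O(\alpha_s)$. Eq.~(\ref{eq:linear}) then gives,
to all orders,
\begin{equation}
\lim_{\epsilon\to0}\frac{M^{WW\gamma}}{F_q(Q^2)}=\frac{R^{WW\gamma}}{R_0}\,.
\label{eq:main2}
\end{equation}
The left-hand side shows that the ratio is independent of $\kappa$ and of the
frame.

At one loop, only the graphs in which the gluon spans all electroweak vertices
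have a core. Writing $M_B=\bar v\,\Gamma_Bu$, the integrand subtracted from
their sum is
\begin{equation}
-g^2C_F\,\frac{\kappa^2}{\kappa^2+2|k|^2}\,D^{\mu\nu}(k)\,
\frac{\bar v\,\gamma_\mu(\slashed p_2+\slashed k)\,\bar P_2\Gamma_BP_1\,
(\slashed p_1-\slashed k)\gamma_\nu u}{(p_2+k)^2\,(p_1-k)^2}.
\end{equation}
The first-order term of Eq.~(\ref{eq:main2}) is
$R^{(1)}-R_0^{(1)}M_B=M_V-F_q^{(1)}M_B$, which is Eq.~(\ref{eq:oneloop}).
(Ref.~\cite{source} displays the real part of $F_q^{(1)}$. The imaginary part
drops out of the NLO cross section.) The second-order term,
\begin{equation}
R^{(2)}-R_0^{(1)}R^{(1)}+\bigl[(R_0^{(1)})^2-R_0^{(2)}\bigr]M_B ,
\end{equation}
is the two-loop finite part which is approximated in Ref.~\cite{nnlo}, up to
the choice of infrared scheme.

\section{$W\gamma j$ Production}
\label{sec:waj}

The process $q\bar q'\to W\gamma g$ has four lightlike legs, and in general
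there is no frame in which their reflections commute. Only the average in
Eq.~(\ref{eq:average}) used this property. We replace it by a weighted
average, which works in any frame.

Let $\mathcal A$ be a finite set of null lines through the origin. For three
momenta $k_1,k_2,k_3$ and $b\in\mathcal A$, define
\begin{equation}
u_b=\frac{1/d_b}{\sum_{c\in\mathcal A}1/d_c},\qquad
d_b=\sum_{i=1}^3{\rm dist}(k_i,b)^2 ,
\end{equation}
with the distance measured by $|k|$. These rational functions lie between 0
and 1 and add up to 1. They are smooth unless all three momenta vanish. If the
momenta are collinear to $b$, then $u_c=O(\lambda^2)$ for $c\ne b$.

We treat the vertex parts from the outside in and assign a matrix to each. For
a given $\gamma$, let $U$ be the matrix of the smallest vertex part properly
containing it, with $U=1$ if there is none. Let $\mathcal A_\gamma$ be the
finite set of lines along $U^{-1}p_a$, for all $a$ and all values that $U$ can
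take. Choose $b\in\mathcal A_\gamma$ and $g\in\{\pm1,\pm S_b\}$, assign the
matrix $Ug$ to $\gamma$, and replace $\ell_\gamma$ by $Ug\,\ell_\gamma$. This
choice receives the weight
\begin{equation}
\tfrac14\,u_b\bigl(U^{-1}k_1,U^{-1}k_2,U^{-1}k_3\bigr).
\end{equation}
The $k_i$ are the momenta which the legs of $\gamma$ carry in the given term
of Eq.~(\ref{eq:chains}), after all replacements and before the ultraviolet
Taylor expansions. The new $\bar I_G$ is the weighted sum over all choices.

With the replaced momenta as integration variables, the weights add up to 1
when they are summed from the inside out. The integral is thus unchanged, and
Eq.~(\ref{eq:fact}) still holds. The weights are bounded and common to all
forests of a chain, so ultraviolet finiteness is preserved.

Now let $\gamma$ be a reduced vertex with three legs collinear to $p_a$. Every
choice of $b$ other than the line along $U^{-1}p_a$ has weight $O(\lambda^2)$,
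which is more than Eq.~(\ref{eq:delta}) requires. For the remaining $b$ we
pair $g$ with $S_bg$ and keep all inner choices. Since $US_b=S_aU$, this
reflects the loop momenta of $\gamma$ by $S_a$ and multiplies all inner
matrices by $S_a$ from the left. On the pinch surface the arguments of the
inner weights are therefore unchanged. The other weights do not involve lines
inside $\gamma$. The all-good component cancels as before. For three soft
bosons we pair $g$ with $-g$ in the same way. When a core is inserted or
removed, only hard lines change their momenta, by $O(\lambda^2)$, and smooth
weights change by the same order.

It remains to consider a weight whose three momenta all vanish. If they belong
to soft lines of the reduced graph, the weight is common to all terms of a
group. Otherwise one of them is the unexpanded momentum of a line in a
counterterm. Its vanishing fixes a loop momentum of that counterterm and costs
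$\lambda^8$ in the measure. What can be lost is only the factor $\lambda$ or
$\lambda^2$ supplied by the reduced vertex containing the counterterm. Thus
$\omega>0$ in all cases, and $\bar I_G$ is locally finite.

For a fixed quark chirality there are two helicity states, labeled by the
gluon helicity $h$. As the reference we take $Vj$ production through one
non-singlet chiral current, whose momentum $q$ is that of the $W\gamma$ system.
For a current polarization $e$, its two Born amplitudes are proportional to
$\langle1|\slashed e\slashed q|1\rangle$ and $[2|\slashed q\slashed e|2]$,
where 1 and 2 label the quarks. In the rest frame of $q$ these are the products
of $e$ with circular polarization vectors transverse to $\vec p_1$ and to
$\vec p_2$. They are independent when the jet has non-zero transverse momentum.
We can therefore choose polarizations $e_1,e_2$ for which the $2\times2$ matrix
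$R^{Vj}_{ih}$ is invertible as a series in $\alpha_s$. Eq.~(\ref{eq:linear})
gives
\begin{equation}
\lim_{\epsilon\to0}\frac{M^{W\gamma j}_h}{Z}
=\sum_{h',i}R^{W\gamma j}_{h'}\,\bigl[(R^{Vj})^{-1}\bigr]_{h'i}\,
\lim_{\epsilon\to0}\frac{M^{Vj}_{ih}}{Z}
\label{eq:main3}
\end{equation}
at every loop order. The $Vj$ amplitudes are known at two loops in full
color~\cite{vj}. The same formula holds for $WWj$ and the other processes with
$m=3$. With the weighted average, Eq.~(\ref{eq:main2}) also applies to
$V\gamma\gamma$ production.

Finally, we return to the graphs proportional to $\sum_fQ_f$. Their omission
was used only to exclude a photon jet which contains a closed quark loop and
is joined to the hard vertex by one gluon. Color conservation requires at least
one soft line to leave such a jet. At two loops the only possibility is a
$\gamma gg$ quark triangle. These graphs cancel by Furry's theorem and can be
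dropped from the start. Eqs.~(\ref{eq:main2}) and (\ref{eq:main3}) thus hold
for the complete amplitudes through two loops.

\section{Conclusions}
\label{sec:conclusions}

The separation of the virtual corrections into a universal divergent factor
and a four-dimensional remainder, which underlies the NLO calculations of
Ref.~\cite{source}, can be made at the integrand level for any number of loops.
It holds for $WW\gamma$ and $W\gamma j$ production and for any number of
massive bosons. Each skeleton graph is made locally finite on its own, by one
subtraction per core and a finite average over reflections. The shift
counterterms of Feynman gauge are not needed, and loop polarizations cancel in
the average.

Finiteness has been shown by soft and collinear power counting, in the sense of
Section~\ref{sec:overview}. We have not constructed a contour around the
thresholds or proved absolute convergence on one, and no integral has been
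evaluated numerically. An implementation needs such a contour, as well as the
propagators and the finite ultraviolet constants in the gauge of
Eq.~(\ref{eq:prop}). The last two have to be computed only once per loop order.
From three loops on, the real-photon terms proportional to $\sum_fQ_f$ are not
covered, since they require a further subtraction for gluon--photon conversion
in a soft color field.

\end{document}
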